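\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\UG}{\mathsf{UG}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\smartpar}[1]{\medskip\noindent\textbf{#1.}}

\title{Safety and Liveness of Parameterized Timed Networks\\ with Timelocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disjunctive timed network (DTN) consists of arbitrarily many copies of a timed automaton whose transitions may require some other copy to be in a given location. Andr\'e, Jacobs, Karra and Sankur showed that the finite local traces of a DTN are those of one computable timed automaton, provided that no process can stop time. They derived an \EXPSPACE{} upper bound for reachability.

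We remove their hypothesis. We also decide global reachability and B\"uchi properties of time-divergent computations, in dense time and with arbitrary invariants. Reachability, global reachability and liveness are all \EXPSPACE-complete, already with one clock. They are \PSPACE-complete for a fixed number of clocks and unary constants. The results extend to lossy broadcast networks. For timelock-free networks with $k$-wise synchronization we settle the open case of finite local traces, and we show that universal safety for multi-clock timed Petri nets is \EXPSPACE-complete.
\end{abstract}

\section{Introduction}

A distributed protocol is usually meant to work for any number of participants, and \emph{parameterized verification} asks whether it does. When the participants are timed automata (TAs)~\cite{AD94}, decidability depends on how they communicate.

For $k$-wise synchronization with a controller, reachability is decidable with one clock per process~\cite{AJ03} and undecidable with two~\cite{ADM04}. Without a controller, it is \PSPACE-complete for one clock and unary constants~\cite{AACMT18}, and liveness is decidable if time is discrete~\cite{ARSZ25}. These models have no clock invariants.

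In \emph{disjunctive timed networks} (DTNs), a transition may test whether another process occupies a given location. Spalazzi and Spegni~\cite{SS20} proved cutoffs when the tested locations have no invariants. Andr\'e, Eichler, Jacobs and Karra~\cite{AEJK24} replaced the cutoff system by a \emph{summary automaton}, a TA with the same traces as one process of the network.

The work closest to ours is that of Andr\'e, Jacobs, Karra and Sankur~\cite{AJKS25}. They construct a summary automaton for finite traces with invariants on all locations, and decide reachability in \EXPSPACE. Their theorem assumes \emph{timelock-freeness}: from every configuration, a process can let time pass without help from the others. They also point out that their abstraction does not preserve liveness, and they leave the exact complexity open. If timing parameters are added, reachability with invariants and global reachability are both undecidable~\cite{AJL26}.

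In this paper we drop timelock-freeness, decide liveness, and determine the complexity. The first two tasks share a difficulty. Under timelock-freeness, a helper that has enabled a guard can be forgotten, so a forward exploration suffices. Without it, the helper has to survive until the end of the computation. For this it may need further helpers, which have to survive too, and the recursion must close with \emph{finitely many} processes. For liveness, finitely many processes must sustain each other forever.

\smartpar{Detailed Example}
Consider the following automaton with clocks $c,d$. Invariants are written below the locations, and the location guard is in brackets.
\[
\mathsf{init}\xrightarrow{\,0<c<1,\ d\leftarrow0\,}
\underset{d\le0}{\mathsf{offer}}\longrightarrow
\underset{c<1}{\mathsf{wait}}\xrightarrow{\,d>0,\ [\mathsf{offer}]\,}
\mathsf{safe}\xrightarrow{\,c=2\,}\mathsf{goal}
\]
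A process that visits $\mathsf{offer}$ can leave $\mathsf{wait}$ only if another process visits $\mathsf{offer}$ strictly later. In a finite network the last visitor therefore keeps time below~$1$, and $\mathsf{goal}$ is unreachable.

It is suggested in~\cite{AJKS25} that timelocks can be removed, without affecting reachability, by letting blocked processes move to a sink. The example shows that this can change the answer. With a sink after $\mathsf{wait}$, two processes visit $\mathsf{offer}$ at times $1/3$ and $2/3$, and the first reaches $\mathsf{goal}$.

Pruning the region automaton forwards and backwards gives the wrong answer too. There is a run to $\mathsf{goal}$ that occupies $\mathsf{offer}$ in the interval $(0,1)$ and needs nothing but $\mathsf{offer}$ in that interval, so it appears to support itself. The obstacle is that the required times \emph{drift} upwards. We prove that drift, suitably defined, is the only obstacle.

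\smartpar{Contributions}
\begin{itemize}
\item \textbf{DTNs (Section~\ref{sec:dtn}).} For every DTN we compute a summary automaton for finite local traces (Theorem~\ref{thm:summary}). We decide reachability, global reachability and liveness, with matching lower bounds (Theorem~\ref{thm:complexity}). The main tool is a finite game that characterizes when finitely many runs can support each other.
\item \textbf{Lossy Broadcast Networks (Section~\ref{sec:lossy}).} Both theorems hold for lossy broadcast, again without timelock-freeness.
\item \textbf{Synchronizing Networks and Timed Petri Nets (Section~\ref{sec:stn}).} We compute summary automata for timelock-free synchronizing networks, a case left open in~\cite{AJKS25}. Dropping the hypothesis for this model would solve the Positivity problem for linear recurrences. We also show that the \EXPSPACE{} bound of~\cite{AJKS25} for timed Petri nets is optimal.
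\end{itemize}

We take from~\cite{AJKS25} the division of time into slots and the use of a separate group of helpers for each guard. Our lower bound is a succinct version of the iterated circuit construction of~\cite{AACMT18}. We solve the game by the standard method for two-way alternating automata~\cite{Var98}. Controlling largest and smallest witnesses is also familiar from two-variable logic over linear orders~\cite{Ott01}. Full proofs are in the appendix.

\section{Preliminaries}

We use the model of~\cite{AJKS25}. A \emph{clock constraint} over a set $C$ of clocks is a conjunction of atoms $c\sim d$ and $c\sim c'+d$, where $c,c'\in C$, $d\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$. Constants are written in binary unless stated otherwise.

\begin{definition}[Guarded Timed Automaton]
A \emph{GTA} is a tuple $A=(Q,\hat q,C,\Sigma,\mathcal T,\Inv)$. Here $Q$ is a finite set of locations, $\hat q$ is the initial one, and each $\Inv(q)$ is a clock constraint, with $\Inv(\hat q)$ true when all clocks are~$0$. The alphabet $\Sigma$ includes some \emph{silent} labels. A transition $(q,g,R,\sigma,\gamma,q')\in\mathcal T$ has a clock guard $g$, a reset set $R\subseteq C$, a label $\sigma$ and a \emph{location guard} $\gamma\in Q\cup\{\top\}$. Erasing the location guards gives a TA $\UG(A)$.
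\end{definition}

The network $A^n$ has $n\geq1$ \emph{processes}, which start in $\hat q$ with all clocks~$0$. In a \emph{delay}, all clocks advance by the same real amount, and the invariants of all processes must remain true. In a \emph{step}, one process takes a transition whose clock guard holds and whose target invariant holds after the resets. If $\gamma\ne\top$, another process must be in $\gamma$ at that moment.

A \emph{computation} is a finite sequence of delays and steps from the initial configuration. Its \emph{duration} is the sum of its delays. A \emph{divergent computation} is an infinite such sequence of infinite duration. A location is \emph{occupied at time $t$} if some process is in it at some moment with global time $t$, possibly inside a delay. We call a location \emph{urgent} if its invariant includes $u\le0$, for an auxiliary clock $u$ that is reset on entry.

The \emph{local trace} of processes $1,\dots,k$ lists their non-silent steps in order, each with its time, process and label. Let $\mathcal L(A^\infty){\downarrow}_{[1,k]}$ be the set of these traces over all computations of all $A^n$ with $n\ge k$. For a TA $S$, let $\mathcal L(S^k)$ be the set of traces of $k$ copies of $S$ that share only the passage of time.

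A GTA is \emph{timelock-free} if from each configuration a process has paths of arbitrarily large duration that use only transitions with $\gamma=\top$. This is Assumption~1 of~\cite{AJKS25}. We do not assume it.

\subsection{The Parameterized Model Checking Problem}

Given $A$ and $F\subseteq Q$, we ask whether some $A^n$ has
\begin{itemize}
\item a computation that ends with some process in $F$ (\emph{reachability});
\item a computation that ends with all processes in $F$ (\emph{global reachability});
\item a divergent computation in which $F$ is occupied at arbitrarily late times (\emph{repeated reachability}).
\end{itemize}

Language inclusion between TAs is undecidable~\cite{AD94}, so we specify a local property by its violations. The input of the \emph{parameterized model checking problem} (PMCP) consists of $A$, a number $k$ in unary, and a TA $B$ over $[1,k]\times\Sigma$. The TA $B$ has accepting locations, and no invariants or silent transitions. The \emph{safety PMCP} asks whether $B$ accepts no trace in $\mathcal L(A^\infty){\downarrow}_{[1,k]}$. The \emph{liveness PMCP} asks whether $B$, read as a B\"uchi automaton, accepts no infinite local trace of a divergent computation of any $A^n$ with $n\ge k$.

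\section{Model Checking DTNs}\label{sec:dtn}

Let $M$ be the largest constant of $A$, and put $N_A=|A|\cdot(M+2)^{(|C|+1)^2}$. This number is at most exponential in the size $|A|$ of $A$. It is polynomial if $|C|$ is fixed and constants are unary.

\begin{theorem}\label{thm:summary}
For every GTA $A$ one can compute a TA $\mathcal S(A)$, with $|C|+3$ clocks and $2^{N_A^{O(1)}}$ locations, such that $\mathcal L(A^\infty){\downarrow}_{[1,k]}=\mathcal L(\mathcal S(A)^k)$ for all $k\ge1$.
\end{theorem}

\begin{theorem}\label{thm:complexity}
For arbitrary GTAs, reachability, global reachability, repeated reachability, and the safety and liveness PMCP are \EXPSPACE-complete. Hardness holds for GTAs with one clock, and also for GTAs with constants at most~$1$.

For any fixed positive number of clocks and unary constants, the three reachability problems are \PSPACE-complete.
\end{theorem}

\subsection{Definitions}\label{ss:defs}

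We first describe finite and divergent computations in a common way, as finite families of finite runs.

\smartpar{Controls}
The \emph{round} of a time $t$ is $\lfloor t\rfloor$. Consider a process at a time in round $r$, and let $r_c$ be the round in which clock $c$ was last reset. All clocks count as reset at time~$0$. The \emph{control} of the process consists of its location and all pairwise differences of the numbers $r$ and $r_c$ ($c\in C$), truncated to $[-M-1,M+1]$. The next lemma is a form of the region construction~\cite{AD94}.

\begin{lemma}\label{lem:control}
The truth of each clock constraint of $A$ is determined by the control and by the order among the fractional parts of the current time and the last reset times. The control after a given transition, or after a change of round, is determined by the control before it.
\end{lemma}

\smartpar{Slots}
For $f\in(0,1)$, the \emph{slots} numbered $4r,\dots,4r+3$ are
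\[
\{r\},\qquad(r,r+f),\qquad\{r+f\},\qquad(r+f,r+1).
\]
Slot $j$ has round $\lfloor j/4\rfloor$ and \emph{sector} $j\bmod4$. The cut at $f$ lets us place the end of any computation in an even slot. This matters because all helpers have to survive up to that time.

\smartpar{Stamps}
A \emph{stamp} is a tuple
\[
s=(j,x_1,b,x_2,x_3)\in\mathbb N\times\mathbb R\times\{-2,-1,0,1,2\}\times\mathbb R\times\mathbb R.
\]
Stamps are ordered lexicographically. The stamp $s$ lies in slot $j$ and has \emph{kind} $(j,b)$. Let $e$ be the sector of $j$. The \emph{phase} of $s$ is $(e,x_1,b,x_2)$ if $e$ is odd, and $(e)$ if $e$ is even. Phases are also ordered lexicographically.

A phase stands for a fractional part of time, while $x_3$ orders simultaneous steps. The components $b$ and $x_2$ are needed only for liveness.

A \emph{timing} of finitely many stamps is a strictly increasing map $\theta$ from their phases, together with $(0)$ and $(2)$, into $[0,1)$, such that $\theta((0))=0$. It gives a stamp of round $r$ and phase $\varphi$ the time $r+\theta(\varphi)$. This time is nondecreasing in the stamp, and it lies in the slot of the stamp for $f=\theta((2))$.

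The \emph{shift} is the partial map on phases given by
\[
\sh(e)=(e)\quad\text{for even }e,\qquad
\sh(e,x_1,b,x_2)=(e,x_1,b/2,x_2)\quad\text{for }b\in\{-2,0,2\}.
\]
It is strictly increasing on its domain.

\begin{definition}[Admissible Run]
A \emph{horizon} $H$ is either \emph{plain}, a pair $(h,G)$ with $h$ even and $G\subseteq Q$, or a \emph{lasso}, a pair $(h,m)$ of multiples of $4$ with $0\le m<h$.

A \emph{run} is a finite sequence of transitions of $A$ carrying strictly increasing stamps in slots $\le h$, with the following property. Under a timing, taking the transitions at the times of their stamps and then waiting until the time of slot $h$ is a computation of $\UG(A)$. By Lemma~\ref{lem:control}, the choice of timing is irrelevant.

A run is \emph{admissible} for $(h,G)$ if it ends in $G$. It is \emph{admissible} for $(h,m)$ if its controls at the ends of slots $m$ and $h$ are equal and $\varphi'_c=\sh(\varphi_c)$ for each clock $c$. Here $\varphi_c$ and $\varphi'_c$ are the phases of the last reset of $c$ at these two points, and the initial reset has phase $(0)$.
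\end{definition}

\begin{definition}[Closed Family]
A step with stamp $s$ and location guard $\gamma\neq\top$ makes the \emph{demand} $(\gamma,s)$. A run \emph{covers} a pair $(\gamma,s)$, with $s$ in a slot $\le h$, if it has no step with stamp $s$ and is in $\gamma$ after its steps with smaller stamps. A \emph{closed family} is a finite set of admissible runs in which every demand of a member is covered by a member.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $H=(h,G)$ be plain and let $f\in(0,1)$. Let $T$ be the time of slot $h$, and let $t$ be any time in a slot $j\le h$. The following are equivalent.
\begin{enumerate}
\item Some $A^n$ has a computation of duration $T$ that occupies $\gamma$ at time $t$ and ends with all processes in $G$.
\item Some closed family for $H$ covers a pair $(\gamma,s)$ with $s$ in slot $j$.
\end{enumerate}
\end{lemma}

A divergent computation need not repeat any configuration, because the fractional parts of the reset times may move forever. Along a subsequence, however, each of them is constant or converges strictly monotonically. We store the limit in $x_1$, and use $b$ to say on which side of the limit a value lies and whether it is far ($\pm2$) or near ($\pm1$). The joint movement of all processes then becomes the fixed map $\sh$, which each process can check on its own.

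\begin{lemma}\label{lem:lasso}
$F$ is repeatedly reachable if and only if, for some lasso $(h,m)$, some closed family covers a pair $(\gamma,s)$ with $\gamma\in F$ and $s$ in a slot $j$ with $m<j\le h$.
\end{lemma}

\subsection{Game-based Algorithm for Closed Families}\label{ss:game}

Fix a horizon $H$.

\smartpar{Drift}
The \emph{scopes} of a stamp $(j,x_1,b,x_2,x_3)$ of sector $e$, at \emph{levels} $1$, $2$ and $3$, are
\[
e,\qquad(e,x_1),\qquad(j,x_1,b,x_2).
\]
The \emph{$i$-sign} of a pair of stamps $(s,s')$ is $\bot$ if their scopes at level $i$ differ. Otherwise it is the sign ($-$, $0$ or $+$) of $x_i(s')-x_i(s)$.

An infinite sequence of sign triples \emph{drifts} if, for some $i$, its $i$-signs eventually lie in $\{0,+\}$ and are infinitely often $+$, or eventually lie in $\{0,-\}$ and are infinitely often~$-$.

\begin{definition}[Scheme]
A \emph{scheme} is a finite directed multigraph with node set $V$. Each node $v$ carries an admissible run $\rho_v$ and a pair $(\gamma_v,s_v)$ covered by $\rho_v$. For each demand $(\gamma,s)$ of $\rho_v$ there is one edge from $v$. It leads to a node $w$ such that $\gamma_w=\gamma$ and $s_w$ has the kind of $s$, and it is labelled with the three signs of $(s_v,s)$. We require that no infinite walk has a drifting sequence of labels.
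\end{definition}

In a scheme, a demand is answered only by a stamp of the right kind. The next lemma turns such approximate answers into exact ones, using finitely many runs. Its proof places copies of the runs on a finite grid, and moves each coordinate towards the middle of the grid whenever the order allows it.

\begin{lemma}\label{lem:grid}
Let $v$ be a node of a scheme whose runs have at most $L\ge1$ steps. Some closed family of at most $|V|(2|V|L+1)^3$ runs covers a pair $(\gamma_v,s)$, where $s$ has the kind of $s_v$.
\end{lemma}

\smartpar{The Run Graph}
A \emph{state} consists of a stamp in a slot $\le h$, called the \emph{cursor}, a control, and the phases of the last resets. It also holds a \emph{snapshot}, which is either empty or a control with reset phases. Finally, it records the transition taken at the cursor, or is marked \emph{idle}.

An edge of the \emph{run graph} does the following, evaluating constraints by Lemma~\ref{lem:control}.
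\begin{enumerate}
\item It moves the cursor to a larger stamp in the same slot or the next one. If it leaves slot $m$ of a lasso, it first copies the control and reset phases to the snapshot.
\item It updates the control if the round changes, and checks the invariant at the new cursor.
\item It stays idle, or takes an enabled transition of $\UG(A)$ at the new cursor.
\end{enumerate}
The \emph{initial} states are the idle states in slot $0$ with the initial control, reset phases $(0)$ and empty snapshot. The \emph{final} states are the states in slot $h$ that meet the admissibility condition, which for a lasso is read off the snapshot.

Invariants are convex, so it suffices to check them at cursors. Hence the paths from initial to final states spell exactly the admissible runs. Moreover, an admissible run covers $(\gamma,s)$ exactly when it is spelled by such a path through an idle state with cursor $s$ and location $\gamma$.

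Now pair a state with a \emph{reference stamp} $s^*$. The \emph{type} of the pair forgets the rounds of the cursor and of $s^*$, and keeps only the relative order of all the real coordinates. It keeps all other data, and one bit saying whether the cursor is in the slot of $s^*$. There are $N_A^{O(1)}$ types, and the type determines the signs of $(s^*,\text{cursor})$.

\smartpar{The Game}
Builder and Challenger play as follows from a \emph{request} $(j,\gamma,b)$. Positions record slot numbers and types, but no real numbers.
\begin{enumerate}
\item Builder picks the type of an idle state with location $\gamma$, whose cursor has kind $(j,b)$ and equals the reference stamp.
\item Challenger picks a direction, forward or backward.
\item Builder repeatedly moves to the type of a neighbour in the run graph in that direction, keeping the reference stamp. She may stop, and then wins, at a final state when going forward and at an initial state when going backward. She loses whenever she has no choice available.
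\item Suppose that the state just reached records a transition with location guard $\gamma'\ne\top$, and that its cursor has kind $(j',b')$. Then Challenger may \emph{jump} to the request $(j',\gamma',b')$. The jump is labelled with the signs of $(s^*,\text{cursor})$.
\end{enumerate}
Builder wins an infinite play if it has infinitely many jumps and their labels do not drift. Let $\Win_H(j)$ be the set of locations $\gamma$ such that Builder wins from $(j,\gamma,b)$ for some $b$.

In the introductory example with $h\geq4$, Challenger wins from every request for $\mathsf{offer}$. He always goes forward and jumps at the transition into $\mathsf{safe}$.

\subsubsection{Properties of the Game}\label{sss:properties}

\begin{lemma}\label{lem:game}
We have $\gamma\in\Win_H(j)$ if and only if some closed family for $H$ covers a pair $(\gamma,s)$ with $s$ in slot $j$.
\end{lemma}

The horizon is unbounded, but each move changes the slot by at most one, so all horizons can be handled together. Encode $H$ as a word with one letter for each slot $j\le h$. The letter gives the sector of $j$ and says whether $j$ equals $0$, $m$ or $h$.

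\begin{lemma}\label{lem:nfa}
Consider either all lassos, or all plain horizons with a fixed set $G$. There is a nondeterministic finite automaton (NFA) that accepts the encoding of $H$, annotated with sets $W_0,\dots,W_h\subseteq Q$, exactly when $W_j\subseteq\Win_H(j)$ for all $j$. Its states have $N_A^{O(1)}$ bits, and it can be explored in space $N_A^{O(1)}$.
\end{lemma}

\smartpar{The Summary Automaton}
The TA $\mathcal S(A)$ runs $\UG(A)$ alongside the NFA for $G=Q$, trimmed so that every state can reach acceptance. It guesses $f$, and guesses one letter per slot. In slot $j$ it permits the location guards in $W_j$. Trimming ensures that the helpers it relies on can survive up to the current time.

\smartpar{Deciding the PMCP}
By Lemmas~\ref{lem:finite}, \ref{lem:lasso} and~\ref{lem:game}, each of the three reachability problems is an emptiness test on one of these NFAs. The PMCP reduces to them by letting one process simulate the $k$ observed processes together with $B$. The construction also bounds the size of a witness.

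\begin{corollary}\label{cor:size}
A positive instance of any of the three reachability problems has a witness with $2^{N_A^{O(1)}}$ processes.
\end{corollary}

\subsection{Lower Bounds}\label{ss:lower}

A single clock with binary constants can delay a signal for an exponentially long time. The network can therefore store an exponentially long tape in signals that are waiting to be emitted.

\begin{lemma}\label{lem:lower}
The lower bounds of Theorem~\ref{thm:complexity} hold, even for timelock-free GTAs.
\end{lemma}

\section{Timed Lossy Broadcast Networks}\label{sec:lossy}

In a \emph{lossy broadcast timed automaton} (LBTA), each transition has an action $a!!$ or $a??$ in place of a location guard. In a network step, one process takes a transition with $a!!$, and any set of other processes, possibly empty, take transitions with $a??$. The trace lists the sender first and then the receivers in any order.

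Translations between LBTAs and GTAs were given in~\cite{AJKS25} for the timelock-free case. Essentially the same gadgets work in general. The additional point is that copies of a process can all receive the same broadcast, so duplicating a sender creates no new need for helpers.

\begin{theorem}\label{thm:lossy}
Theorems~\ref{thm:summary} and~\ref{thm:complexity} hold for arbitrary LBTAs, with one more clock in the summary automaton.
\end{theorem}

\section{Synchronizing Timed Networks and Timed Petri Nets}\label{sec:stn}

A \emph{synchronizing timed automaton} (STA) has \emph{rules} in place of transitions. A rule is a sequence of \emph{elements} $(q_i,g_i,R_i,\sigma_i,q_i')$, $1\le i\le p$. They are taken in this order, at one instant, by $p$ distinct processes. An STA is \emph{timelock-free} if from each configuration a process has paths of arbitrarily large duration that use only rules with $p=1$.

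The simulation of STAs in~\cite{AJKS25} preserves reachability but not traces, because a process may abandon a rule and escape to a sink. Theorem~\ref{thm:summary} tolerates timelocks, so we can use a similar gadget without the sink.

\begin{theorem}\label{thm:stn}
For every timelock-free STA $S$ one can compute, in polynomial time, a GTA $A$ with $\mathcal L(S^\infty){\downarrow}_{[1,k]}=\mathcal L(A^\infty){\downarrow}_{[1,k]}$ for all $k$. Hence $S$ has a computable summary automaton, and its safety PMCP is in \EXPSPACE.
\end{theorem}

\emph{Universal safety} for timed Petri nets asks whether a given transition stays disabled, however many tokens start in a given place. It is in \EXPSPACE{} for tokens with any number of clocks~\cite[Section~5]{AJKS25}.

\begin{corollary}\label{cor:tpn}
The safety PMCP for timelock-free STAs and universal safety for multi-clock timed Petri nets are \EXPSPACE-complete.
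\end{corollary}

For STAs there is an obstacle to dropping timelock-freeness. The \emph{Positivity problem} asks whether all terms of a given integer linear recurrence sequence are nonnegative. Its decidability is a long-standing question; see~\cite{OW14}.

\begin{proposition}\label{prop:positivity}
If summary automata are computable for all STAs, then Positivity is decidable.
\end{proposition}

\section{Conclusion}

We have determined the complexity of safety and liveness checking for DTNs and lossy broadcast networks, with no condition on the invariants. Table~\ref{tab:results} compares our results with those of~\cite{AJKS25}.

\begin{table}[ht]
\centering\small
\caption{Results with invariants and any number of clocks. Entries marked $*$ assume timelock-freeness.}\label{tab:results}
\begin{tabular}{llll}
\toprule
Communication & Problem & In~\cite{AJKS25} & Here\\
\midrule
Location guards or & Summary automaton & computable$^*$ & computable\\
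lossy broadcast & Reachability & in \EXPSPACE$^*$ & \EXPSPACE-complete\\
 & Global reachability & not treated & \EXPSPACE-complete\\
 & Liveness & not covered & \EXPSPACE-complete\\
\midrule
Synchronization & Summary automaton & open & computable$^*$\\
 & Reachability & in \EXPSPACE$^*$ & \EXPSPACE-complete$^*$\\
\bottomrule
\end{tabular}
\end{table}

Our liveness results concern time-divergent computations, and we do not treat Zeno ones. For synchronizing networks we leave open both liveness and reachability in the presence of timelocks.

\appendix
\section{Omitted Proofs}

\subsection{Proofs of Section~\ref{ss:defs}}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
A clock value, or a difference of two clock values, has the form $D+(\xi-\xi')$. Here $D$ is one of the differences of rounds, and $\xi,\xi'\in[0,1)$ are two of the fractional parts. If $|D|\ge M+1$, the value lies outside $[-M,M]$ and has the sign of $D$. Otherwise $D$ is stored exactly, and the sign of $\xi-\xi'$ decides every comparison with an integer.

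A reset replaces $r_c$ by $r$. A change of round increments the nonnegative differences $r-r_c$ and leaves the differences $r_c-r_{c'}$ unchanged. Both operations can be performed on the truncated values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
$(1\Rightarrow2)$ Suppose that the $i$-th step of the computation occurs in slot $j'$, at a time with fractional part $\xi$. Give it the stamp $(j',\xi,0,0,i)$. Stamp the moment at which $\gamma$ is occupied in the same way, with last coordinate $i+\frac12$ if $i$ steps precede it. The stamps increase along the computation, and the actual fractional parts, together with $f$, form a timing.

Each process thus gives an admissible run. A demand is covered by the run of the other process that enabled the step. The chosen moment is covered by the run of the process in $\gamma$.

$(2\Rightarrow1)$ Choose a timing of $s$ and of all stamps of the family such that $\theta((2))=f$ and $s$ has time $t$. This is possible because there are finitely many phases and the odd slots are open intervals.

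Use one process per run, and execute all steps in the order of their stamps, breaking ties arbitrarily. Clock guards and invariants hold up to time $T$, because each member is a run. Consider a step that makes a demand $(\gamma',s')$. The run that covers it has no step with stamp $s'$. It therefore belongs to another process, which is in $\gamma'$ during all steps with that stamp.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lasso}]
$(\Leftarrow)$ Fix a timing $\theta$ and execute the family as in the previous proof. Put $K=m/4$ and $K'=h/4$. Let $\pi$ be the segment that starts after all steps at time $K$ and ends after all steps at time $K'$. It occupies $F$.

The shift is strictly increasing and preserves sectors. So there is an increasing bijection $\psi$ of $[0,1)$ with $\psi(\theta(\varphi))=\theta(\sh(\varphi))$ for the reset phases $\varphi$ of all processes at the start of $\pi$. For $i\ge0$, obtain $\pi_i$ from $\pi$ by replacing each time $r+\xi$, where $r\in\mathbb N$ and $\xi\in[0,1)$, by
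\[
r+i(K'-K)+\psi^i(\xi).
\]
Suppose that $\pi_i$ starts with the same controls as $\pi$, and with the fractional parts of the reset times transformed by $\psi^i$. By Lemma~\ref{lem:control}, all clock guards and invariants evaluate as in $\pi$. The location guards do too, since the sequence of steps is unchanged. By admissibility, $\pi_i$ ends with the initial controls of $\pi$, and with the initial fractional parts transformed by $\psi^{i+1}$. By induction, $\pi_0\pi_1\pi_2\cdots$ extends the prefix to a divergent computation, and every $\pi_i$ occupies $F$.

$(\Rightarrow)$ Take a divergent computation of $A^n$ that occupies $F$ at arbitrarily late times. Let $a$ range over the pairs of a process and a clock. Let $\xi_a^r$ be the fractional part of the last reset time of $a$, after all steps at the integer time $r$. Pass to an infinite set of integers $r$ along which
\begin{itemize}
\item the control of each process is constant;
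\item the relative order of $0$ and all the $\xi_a^r$ is constant;
\item each sequence $(\xi_a^r)_r$ is constant or strictly monotone, with limit $\ell_a\in[0,1]$.
\end{itemize}
Choose $\varepsilon>0$ such that distinct limits are more than $2\varepsilon$ apart. Choose $K$ in the set with $|\xi_a^K-\ell_a|<\varepsilon$ for all $a$. Choose $\eta\in(0,\varepsilon)$ with $\eta\le|\xi_a^K-\ell_a|$ for every non-constant sequence. Finally, choose $K'>K$ in the set such that $|\xi_a^{K'}-\ell_a|<\eta$ for all $a$, and such that $F$ is occupied at some time in $(K,K')$. Since the relative order is constant, some increasing bijection $\psi$ of $\mathbb R$ maps every $\xi_a^K$ to $\xi_a^{K'}$.

For $\xi\in(0,1)$ define
\[
\kappa(\xi)=
\begin{cases}
(\ell,\pm1,\xi)&\text{if }0<\pm(\xi-\ell)<\eta\text{ for a limit }\ell,\\
(\ell,\pm2,\psi(\xi))&\text{if }\eta\le\pm(\xi-\ell)<\varepsilon\text{ for a limit }\ell,\\
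(\xi,0,\xi)&\text{otherwise.}
\end{cases}
\]
The first component collapses each of the disjoint intervals $(\ell-\varepsilon,\ell+\varepsilon)$ to its centre, so it is nondecreasing. Where it is constant, the second component is nondecreasing. Where both are constant, the third is strictly increasing. Thus $\kappa$ is strictly increasing.

Cut the computation after time $K'$. Give its $i$-th step, at time $r+\xi$, the stamp $(4r,0,0,0,i)$ if $\xi=0$ and $(4r+1,\kappa(\xi),i)$ otherwise. Stamp the moment at which $F$ is occupied with a half-integer last coordinate, as before. The actual fractional parts form a timing, with $f$ chosen above all of them. As before, all demands and the chosen moment are covered.

It remains to check admissibility for the lasso $(4K',4K)$. The controls agree. If $(\xi_a^r)_r$ is constant, its phase is $(0)$ or $(1,\ell_a,0,\ell_a)$, and $\sh$ fixes it. Otherwise its terms are nonzero, and its phases at $K$ and $K'$ are $(1,\ell_a,\pm2,\xi_a^{K'})$ and $(1,\ell_a,\pm1,\xi_a^{K'})$, with the same sign. The second is the shift of the first.
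\end{proof}

\subsection{Proofs of Section~\ref{ss:game}}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $u_i(v)$ be the largest number of edges with $i$-sign $+$ on a walk from $v$ whose $i$-signs all lie in $\{0,+\}$. Define $d_i(v)$ in the same way with $-$. Both numbers are less than $|V|$. Otherwise the walk would contain a closed walk with a nonzero $i$-sign, and repeating it would give a drifting walk. Put
\[
J_i(v)=\bigl[-(|V|-d_i(v))L,\ (|V|-u_i(v))L\bigr]\cap\mathbb Z .
\]
This interval contains $-L,\dots,L$. Say that a stamp $s$ \emph{fits} $v$ if it has the kind of $s_v$ and $x_i(s)\in J_i(v)$ for $i=1,2,3$. For every node $v$ and every $s$ that fits it, we construct a run $\rho_{v,s}$.

\emph{Construction.} Let $X$ consist of $s_v$ and the stamps of the steps of $\rho_v$. We give each element of $X$ new real coordinates and keep its kind. For each level $i$, split $X$ into classes of equal scope at level $i$, using the old coordinates. In each class, replace the distinct values of $x_i$ as follows.
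\begin{itemize}
\item If the class does not contain $s_v$, they become $1,2,\dots$ in increasing order.
\item If it contains $s_v$, let $x=x_i(s)$. The value $x_i(s_v)$ becomes $x$. The larger values become $\max(x,0)+1,\max(x,0)+2,\dots$ in increasing order. The smaller values become $\min(x,0)-1,\min(x,0)-2,\dots$ in decreasing order.
\end{itemize}
Call the resulting map $\mu$. It satisfies $\mu(s_v)=s$. Let $\rho_{v,s}$ be $\rho_v$ with $\mu$ applied to its stamps.

\emph{Admissibility.} A scope at level $i$ involves only the kind and the real coordinates of lower levels, and it determines the scopes of those levels. By induction on $i$, the map $\mu$ therefore preserves equality and inequality of scopes, and all $i$-signs. Kinds and signs determine the order of stamps, the order of phases, and whether one phase is the shift of another. Hence $\rho_{v,s}$ is an admissible run that covers $(\gamma_v,s)$.

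\emph{Closure.} Let $(\gamma,s')$ be a demand of $\rho_v$, with edge $v\to w$. We show that $\mu(s')$ fits $w$. Its kind is right. Fix $i$, write $x=x_i(s)$ and $x'=x_i(\mu(s'))$, and consider the $i$-sign of the edge.
\begin{itemize}
\item If it is $\bot$, then $1\le x'\le L$.
\item If it is $0$, then $u_i(w)\le u_i(v)$ and $d_i(w)\le d_i(v)$. So $x'=x\in J_i(v)\subseteq J_i(w)$.
\item If it is $+$, then $u_i(w)\le u_i(v)-1$. So
\[
0<x'\le\max(x,0)+L\le(|V|-u_i(v)+1)L\le(|V|-u_i(w))L .
\]
\item The case $-$ is symmetric.
\end{itemize}
In all cases $x'\in J_i(w)$. So the demand $(\gamma,\mu(s'))$ of $\rho_{v,s}$ is covered by $\rho_{w,\mu(s')}$, and the runs $\rho_{v,s}$ form a closed family. The number of stamps that fit a given node is between $1$ and $(2|V|L+1)^3$.
\end{proof}

We use two standard facts~\cite{GTW02}. Every $\omega$-regular language is accepted by a deterministic parity automaton. In a finite parity game, each player has one positional strategy that wins from all of that player's winning positions.

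Label each move that is not a jump with a neutral letter. Builder's condition on infinite plays is then an $\omega$-regular language that depends on neither $A$ nor $H$. The \emph{product game} is the product of our game with a fixed deterministic parity automaton $\mathcal P$ for this language. Its positions lie in $\{0,\dots,h\}\times U$ for a set $U$ of size $N_A^{O(1)}$. Builder wins an infinite play if the largest priority seen infinitely often is even.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
$(\Leftarrow)$ Builder remembers a pair $(\gamma,s)$ that is covered by the family and matches the current request. She picks a run of the family that covers it, and a path spelling this run through an idle state with cursor $s$. She plays the types along this path, with reference stamp $s$. If Challenger jumps, she remembers the demand at which he jumped.

The paths are finite, so an infinite play has infinitely many jumps. Their labels are the signs of consecutive remembered stamps. These stamps come from a finite set, so no coordinate can be eventually monotone and also change infinitely often. Hence the labels do not drift.

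$(\Rightarrow)$ Fix a positional winning strategy in the product game, from the request $(j,\gamma,b)$ paired with the initial state of $\mathcal P$. Let $V$ be the set of request positions of the product that are reachable under this strategy.

From $v\in V$, consider the two plays in which Challenger picks a direction and never jumps. Builder wins both, so both are finite. They end at the types of an initial and of a final state. Neither repeats a position, so together they have at most $2(h+1)|U|$ moves.

We lift these plays to the run graph. Choose an idle state of the type picked by Builder, and let $s_v$ be its cursor and $\gamma_v$ its location. Applying one increasing bijection of $\mathbb R$ to all real coordinates preserves edges, initial states and final states. Two tuples of reals with the same relative order differ by such a bijection. So a move between types can be realized from every representative of its source, keeping the reference stamp. Lifting the two plays move by move gives a path from an initial to a final state through the chosen state. This path spells an admissible run $\rho_v$ that covers $(\gamma_v,s_v)$.

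At each demand $(\gamma',s')$ of $\rho_v$, Challenger can jump to some $w\in V$, and the jump is labelled with the signs of $(s_v,s')$. Take these jumps as edges. Every infinite walk in the resulting graph is the sequence of jumps of a suffix of a play that follows the strategy, so it does not drift. We have built a scheme, and Lemma~\ref{lem:grid} gives the closed family.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nfa}]
The moves within a slot, and between adjacent slots, depend only on the letters of these slots. They can be computed by enumerating the relative orders of $O(|C|+1)$ reals.

The NFA checks that its input encodes a horizon. For each slot $j$ it guesses a set $Y_j\subseteq U$, and a choice for Builder at each of her positions in $Y_j$. It checks three conditions.
\begin{enumerate}
\item For each $\gamma\in W_j$, the set $Y_j$ contains some request $(j,\gamma,b)$ paired with the initial state of $\mathcal P$.
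\item The chosen moves of Builder, and all moves of Challenger, lead from guessed positions to guessed positions.
\item The graph of these moves has no closed walk whose largest priority is odd.
\end{enumerate}
By positional determinacy, such a guess exists exactly when $W_j\subseteq\Win_H(j)$ for all $j$. The first two conditions involve only adjacent slots.

For the third, the NFA maintains the set $Z_j$ of triples $(y,p,y')$ such that some nonempty walk from $(j,y)$ to $(j,y')$ stays in slots $\le j$ and has largest priority $p$. Such a walk consists of moves within slot $j$ and of excursions. An excursion is a move to slot $j-1$, possibly a walk recorded in $Z_{j-1}$, and a move back. So $Z_j$ can be computed in polynomial time from $Z_{j-1}$ and the moves at slots $j-1$ and $j$. Every closed walk appears as a triple $(y,p,y)$ at the largest slot it visits. The NFA rejects if it finds such a triple with $p$ odd.
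\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Let $\Occ(T)$ be the set of pairs $(\gamma,t)$ such that some computation of duration $T$, of some $A^n$, occupies $\gamma$ at time $t$. If $t\le T\le T'$ and $(\gamma,t)\in\Occ(T')$, then $(\gamma,t)\in\Occ(T)$, by truncation. Call a computation of $\UG(A)$ of duration $T$ \emph{supported} if $(\gamma,t)\in\Occ(T)$ whenever it takes, at time $t$, a transition with location guard $\gamma\ne\top$.

\emph{Step 1.} We claim that an interleaving of $k$ computations of $\UG(A)$ of duration $T$ is the behaviour of processes $1,\dots,k$ in some computation of duration $T$ if and only if all $k$ are supported. For ``only if'', the whole computation witnesses every required pair.

For ``if'', consider each step with a location guard $\gamma\neq\top$, taken at time $t$. Add for it a new group of processes that executes a witness of $(\gamma,t)\in\Occ(T)$. All groups last until time $T$, and additional processes never disable a location guard, so the groups can run in parallel. At time $t$, advance the group to a moment when it occupies $\gamma$, take the step, and let the group continue.

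\emph{Step 2.} It remains to construct a TA whose computations, with auxiliary silent steps erased, are exactly the supported ones. Take the NFA of Lemma~\ref{lem:nfa} for the horizons $(h,Q)$, and delete the states that cannot reach acceptance.

A location of $\mathcal S(A)$ consists of a location $q$ of $A$, the letter of the current slot with its set $W$, the NFA state after this letter, and a bit marking round $0$. An urgent initial location silently chooses the first letter and NFA transition. There are three new clocks $t_0,t_1,u$, and every transition resets $u$. The invariant is $\Inv(q)$ together with the constraint in the table below. Silent transitions pass to the next slot as the table indicates, choosing a letter and an NFA transition.
\[
\begin{array}{llll}
\toprule
\text{slot}&\text{invariant}&\text{guard for leaving}&\text{also reset}\\
\midrule
\text{even}&u\le0&\top&\\
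1&t_0<1&u>0&t_1\\
4r+1,\ r\ge1&t_1\le1&t_1=1&t_1\\
4r+3&t_0\le1&t_0=1&t_0\\
\bottomrule
\end{array}
\]
A transition of $A$ is available if its location guard is in $W\cup\{\top\}$. In odd slots it has the additional clock guard $0<t_0<1\wedge0<t_1<1$.

Consider a computation of $\mathcal S(A)$ of duration $T$. Let $f\in(0,1)$ be the time at which it enters slot $2$. If it never does, take any $f\in(T,1)$. By the table, each transition of $A$ taken while the location indicates slot $j$ occurs at a time in slot $j$. Also, $T$ lies in the closure of the last slot indicated. By trimming, the word read so far extends to an accepted word, whose last slot has a time $T'\ge T$. Lemmas~\ref{lem:nfa}, \ref{lem:game} and~\ref{lem:finite} put every required pair in $\Occ(T')$, hence in $\Occ(T)$. So the computation is supported.

Conversely, take a supported computation of duration $T$. Choose $f$ so that $T$ is the time of an even slot $h$, and put $W_j=\Win_{(h,Q)}(j)$. The NFA accepts this word. By Lemmas~\ref{lem:finite} and~\ref{lem:game}, each location guard $\gamma\neq\top$ used in slot $j$ belongs to $W_j$. So $\mathcal S(A)$ can follow the computation.
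\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:complexity}, and of Corollary~\ref{cor:size}]
By Lemmas~\ref{lem:finite}, \ref{lem:lasso} and~\ref{lem:game}, the set $F$ is
\begin{itemize}
\item reachable iff $F\cap\Win_{(h,Q)}(j)\ne\emptyset$ for some even $h$ and some $j\le h$;
\item globally reachable iff $\Win_{(h,F)}(j)\ne\emptyset$ for some even $h$ and some $j\le h$;
\item repeatedly reachable iff $F\cap\Win_{(h,m)}(j)\ne\emptyset$ for some lasso $(h,m)$ and some $m<j\le h$.
\end{itemize}
Each condition is the nonemptiness of an NFA from Lemma~\ref{lem:nfa}, extended by a constant number of bits. By Savitch's theorem it is decidable in space $N_A^{O(1)}$. This gives both the \EXPSPACE{} and the \PSPACE{} bounds.

A shortest accepted word has $h\le2^{N_A^{O(1)}}$. The scheme in the proof of Lemma~\ref{lem:game} has $|V|,L\le2(h+1)|U|$. The witness uses one process per run, so Lemma~\ref{lem:grid} gives Corollary~\ref{cor:size}.

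For the PMCP we build a GTA $A'$. From an urgent initial location, a process silently becomes either \emph{ordinary} or a \emph{monitor}. An ordinary process runs $A$. A monitor runs the interleaving of $k$ copies of $A$, synchronized with $B$ on non-silent labels. All location guards refer to ordinary locations.

For safety, let $F$ consist of the monitor locations in which $B$ is accepting. For liveness, route each transition that moves $B$ into an accepting location through an urgent copy of its target, and let $F$ consist of these copies. A divergent computation has finitely many processes, and finitely many steps in bounded time. So it occupies $F$ at arbitrarily late times exactly when some monitor satisfies the B\"uchi condition.

Given a violating computation of $A^n$, execute it with $n$ ordinary processes and add one monitor. The monitor copies each step of processes $1,\dots,k$ just before it happens, and follows an accepting run of $B$. Conversely, given a witness for $A'$, delete all monitors except a successful one, and replace that one by $k$ processes of $A$. Monitors enable no guards, so this gives a violating computation.

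The GTA $A'$ has exponential size and polynomially many clocks, and it uses only the constants of $A$ and $B$, and $0$. Hence $N_{A'}$ is exponential in the input.
\end{proof}

\subsection{Proofs of Section~\ref{ss:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take a deterministic one-tape Turing machine and an input on which it uses fewer than $N-1$ cells, where $N\geq3$ is exponential in the length of the input. Write each configuration as a word of length $N$ that starts with $\#$, with the state attached to the scanned symbol. Let $w_1w_2\cdots$ be the concatenation of the successive configurations, repeating a halting one forever. There is a fixed function $\Phi$ such that
\[
w_{t+N}=\Phi(w_{t-1},w_t,w_{t+1})\quad(t\ge2),\qquad\Phi(\square,\square,\square)=\square,
\]
where $\square$ is the blank symbol.

\emph{One clock.} The GTA has a single clock $c$, which every transition resets. For each symbol $\alpha$ there is a location $E_\alpha$, with invariant $c\le0$ and an unguarded transition to a sink. No other location has an invariant, so the GTA is timelock-free.

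For each non-blank $w_t$ with $t\le N+1$, there is a transition $\hat q\to E_{w_t}$ with guard $c=t$. The blank positions of the first configuration form an interval $[l,N]$, and there is one transition $\hat q\to E_\square$ with guard $l\le c\le N$. For all symbols $\alpha,\beta,\delta$ there is a path
\[
\hat q\xrightarrow{[E_\alpha]}P_\alpha\xrightarrow{c=1,\ [E_\beta]}P_{\alpha\beta}\xrightarrow{c=1,\ [E_\delta]}P_{\alpha\beta\delta}\xrightarrow{c=N-1}E_{\Phi(\alpha,\beta,\delta)} .
\]

Suppose that $E_\alpha$ is occupied at time $t$. We claim that either $t$ is a positive integer and $\alpha=w_t$, or $t$ is not an integer and $\alpha=\square$. This follows by induction on the computation. The location is occupied only at times when it is entered, and a process that completes the path at time $t+N$ has observed its three symbols at times $t-1$, $t$ and $t+1$.

Conversely, $E_{w_t}$ can be occupied at time $t$, by induction on $t$. For $t>N+1$, prolong witnesses for the three earlier symbols to time $t$, run them in parallel, and let a new process follow the path.

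Add a location $\mathsf{goal}$, with an unguarded transition to it from each $E_\alpha$ such that $\alpha$ contains the accepting state. Also add a transition to $\mathsf{goal}$ from every location, with location guard $\mathsf{goal}$. For $F=\{\mathsf{goal}\}$, each of the three reachability problems has a positive answer exactly when the machine accepts. For the PMCP, put an unguarded self-loop with a new label on $\mathsf{goal}$, and let $B$ look for one, or infinitely many, occurrences of this label.

This proves \EXPSPACE-hardness. Taking $N$ polynomial proves \PSPACE-hardness for unary constants.

\emph{Constants at most $1$.} Larger constants occur only on transitions that leave $\hat q$ or some $P_{\alpha\beta\delta}$. It suffices to allow these transitions when the time spent in the location is a positive integer. We count this time in binary, storing bits in clocks as in~\cite{AD94}.

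Add clocks $c_1,\dots,c_p$, where $p$ is least with $2^p>N+1$, and let all existing transitions reset them. At a moment when $c=1$, read $c_i=1$ as the bit $0$ and $c_i>1$ as the bit $1$. At each of the locations concerned, add a loop through $O(p)$ new locations, all of whose transitions require $c=1$. The loop reads the bits from the least significant one and increments the number, keeping the carry in the location and blocking on overflow. It writes $0$ by resetting $c_i$, and writes $1$ by leaving $c_i$ alone. At its end it resets $c$.

Whenever the process is in the original location with $c=1$, the stored number is the time since its arrival minus one. Replace each large guard by a gadget with $O(p)$ locations, whose transitions also require $c=1$, that compares this number with the bounds bit by bit. The new locations have no invariants, so a process that misses a tick does not affect the others. The rest of the argument is unchanged.
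\end{proof}

\subsection{Proofs of Section~\ref{sec:lossy}}

\begin{proof}[Proof of Theorem~\ref{thm:lossy}]
Given an LBTA, we build a GTA $A$ that keeps its locations. For each sending transition $\tau$ from $q$ to $q'$, add an urgent location $q_\tau$ whose invariant includes $\Inv(q')$. It is entered from $q$ with the clock guard, resets and label of $\tau$, and is left silently for $q'$. Replace each transition that receives $a$ by one copy for each $\tau$ that sends $a$, with location guard $q_\tau$.

A broadcast is simulated by letting the sender enter $q_\tau$, the receivers move, and the sender leave.

Conversely, take a finite or divergent computation of $A^n$ with at most $D$ steps at any one time. Replace each process by $D+1$ copies, numbered $0,\dots,D$. We maintain that whenever a process is in an original location, all its copies share its configuration.
\begin{itemize}
\item When a process enters $q_\tau$, its copy $0$ takes $\tau$ with no receivers.
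\item The $i$-th time that this stay in $q_\tau$ is used to enable a step, copy $i$ takes $\tau$, and all copies of the moving process receive.
\item When the process leaves $q_\tau$, its remaining copies take $\tau$ with no receivers.
\end{itemize}
No time passes during the stay, so $\tau$ remains enabled for the waiting copies. The copies numbered $0$ produce the original traces. Reachability, global reachability and repeated reachability of sets of original locations are preserved as well.

A bound $D$ exists for every finite computation. It also exists for the divergent witnesses built in Lemma~\ref{lem:lasso}, which repeat one finite sequence of steps. Such witnesses suffice for repeated reachability and, through $A'$, for the liveness PMCP. This transfers the summary automaton and all upper bounds.

For the lower bounds we use the converse translation of~\cite{AJKS25}, which adds no clocks. Each location $\gamma$ gets a silent self-loop with action $\gamma!!$. A location guard $\gamma$ becomes the action $\gamma??$, and transitions with location guard $\top$ send a message that nobody receives. A broadcast with several receivers then corresponds to a sequence of guarded steps.
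\end{proof}

\subsection{Proofs of Section~\ref{sec:stn}}

\begin{proof}[Proof of Theorem~\ref{thm:stn}]
The GTA $A$ keeps the locations of $S$. For each element $(q_i,g_i,R_i,\sigma_i,q_i')$ of each rule of length $p$, it has a \emph{chain} of new urgent locations $z_{i,0},\dots,z_{i,p}$, whose invariants include $\Inv(q_i')$. Its transitions are:
\begin{itemize}
\item a silent transition $q_i\to z_{i,0}$ with clock guard $g_i$ and resets $R_i$;
\item silent transitions $z_{i,l-1}\to z_{i,l}$, with location guard $\top$ if $l=i$, and otherwise one for each location guard among $z_{l,0},\dots,z_{l,p}$;
\item a transition $z_{i,p}\to q_i'$ with label $\sigma_i$.
\end{itemize}
To simulate a rule, all participants enter their chains, then all walk to the ends, and then they leave in order. This gives one inclusion.

For the other, we prove the following claim by induction on the length of a computation $\pi$ of $A^n$. For every nonempty set $I$ of processes, some network of $S$ has a computation of the same duration in which the processes of $I$ take exactly the elements whose chains they complete in $\pi$, at the same times and in the same order.

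At the end of such a computation, a process of $I$ that is outside the chains in $\pi$ has the same configuration in both networks, apart from the auxiliary clock. A process of $I$ that is inside a chain has, in $S$, the configuration from which it entered the chain. It can therefore take the corresponding element.

The claim is clear for the empty computation. If $\pi$ ends with a positive delay, no process is in a chain, so the processes of $I$ can wait in $S$ too. All other processes get through the delay using rules of length one, by timelock-freeness.

The only other case that needs work is a last step in which a process of $I$ completes chain $i$ of some rule. For each $l\ne i$, some process was in chain $l$ of this rule at the end of a shorter prefix of $\pi$ with the same duration. Apply the induction hypothesis to that prefix and that process alone. This gives a computation at whose end element $l$ is enabled. Run these $p-1$ computations on new processes, in parallel with the computation already obtained for $I$, and then fire the rule.

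Taking $I=[1,k]$ proves the inclusion. The remaining statements follow from Theorems~\ref{thm:summary} and~\ref{thm:complexity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tpn}]
The upper bounds come from Theorem~\ref{thm:stn} and~\cite{AJKS25}. For hardness, take either GTA from Lemma~\ref{lem:lower}, and drop the invariants and the transitions with location guard $\mathsf{goal}$. Replace each location guard $E_\alpha$ by a synchronization with a process that takes a self-loop on $E_\alpha$ with clock guard $c=0$.

A process in $E_\alpha$ can again be observed only at the time when it entered, so the same argument applies. The resulting STA has no invariants. It is thus timelock-free, and it is a timed Petri net whose tokens are the processes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positivity}]
Let $(a_n)$ be an integer linear recurrence sequence. Write it in matrix form, split each coordinate into a positive and a negative part, and add two output coordinates $\oplus$ and $\ominus$. This gives a vector $y_0$ and a matrix $P$ over $\mathbb N$, whose columns $\oplus$ and $\ominus$ are zero, such that $y_n=P^ny_0$ satisfies $a_n=y_n(\oplus)-y_n(\ominus)$.

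The STA has one clock $c$. Its locations are $\hat q$, a sink, a location $\mathsf{obs}$ with a self-loop carrying a distinguished label $\sigma$, and one location with invariant $c\le1$ for each coordinate. It has the following further rules.
\begin{itemize}
\item With guard $c=0$, one rule moves $y_0(i)$ processes from $\hat q$ to each coordinate $i$, and one process from $\hat q$ to $\mathsf{obs}$.
\item For each $i\notin\{\oplus,\ominus\}$, a rule moves a process with $c=1$ from $i$ to the sink. It also moves $P_{ji}$ processes from $\hat q$ to each coordinate $j$, resetting their clocks.
\item With guard $c=1$, a process in $\oplus$ can move to the sink, either alone or together with a process in $\ominus$.
\end{itemize}
Suppose that the first rule fires $\lambda\ge1$ times. During the interval $(n,n+1)$, location $i$ then holds exactly $\lambda y_n(i)$ processes. So time can pass $n+1$ only if $a_n\ge0$. Conversely, if all $a_n$ are nonnegative, then every duration is possible with $\lambda=1$ and enough processes.

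Hence all $a_n$ are nonnegative exactly when the times at which $\sigma$ occurs in local traces are unbounded. For a TA this is decidable. Add a clock that ticks at each integer time, and look in the region automaton for a reachable cycle that contains a tick and from which $\sigma$ can be reached.
\end{proof}

\end{document}
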